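\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent STEP #1: {\em #2}}

\title{\bf Exact maximal moment bounds for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luschgy and Pag\`es \cite{LP} proved that $\E\sup_{s\le t}|X_s|^p=O(t)$ as $t\to0$ for L\'evy processes with a finite moment of order $p>2$. We find the exact form of this estimate for $2<p\le3$: every centered real L\'evy process with L\'evy measure $\nu$ satisfies
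$\E\sup_{s\le t}|X_s|^p\le t\int|x|^pd\nu(x)+b_p(\E X_t^2)^{p/2}$,
where $b_p$ is the constant for Brownian motion. This bound is optimal for all values of its two terms. For $p>3$ it fails, and we determine the largest possible excess up to factors depending only on $p$.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification: 60G51, 60E15.}

\section{Introduction and results}

Our subject is the best upper bound for the $p$-th moment of the maximum of a real L\'evy process $X=(X_t)_{t\ge0}$ in terms of its characteristics. Throughout, $p\ge2$, $\E|X_1|^p<\infty$ and $X$ is centered. Thus
\begin{equation}
\E e^{i\omega X_t}=e^{-t\Psi(\omega)},\qquad
\Psi(\omega)=\tfrac12\sigma^2\omega^2-\int(e^{i\omega x}-1-i\omega x)\,d\nu(x).
\end{equation}
A Brownian component is allowed and no symmetry is assumed. Put
\[
A=\int|x|^pd\nu(x),\qquad V=\E X_1^2=\sigma^2+\int x^2d\nu(x).
\]
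For given numbers $A,V>0$, let $\mathcal M_p(A,V)$ be the supremum of $\E\sup_{s\le1}|X_s|^p$ over the centered L\'evy processes whose two parameters are at most $A$ and $V$. The best bound at time $t$ is then $\mathcal M_p(tA,tV)$.

Let $B$ be a standard Brownian motion and $\gamma_p=\E|B_1|^p$. Repeated reflection (see e.g.\ \cite{PE}) gives
\begin{equation}
b_p:=\E\sup_{s\le1}|B_s|^p=2L_p\gamma_p,\qquad L_p=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^p}.
\end{equation}
In particular $b_2=1.8319\ldots$ and $b_3=3.0924\ldots$.

\begin{Thm}
Let $2<p\le3$. Then for every $t\ge0$,
\begin{equation}\label{main}
\E\sup_{s\le t}|X_s|^p\le tA+b_p(tV)^{p/2}.
\end{equation}
This bound is exact: $\mathcal M_p(A,V)=A+b_pV^{p/2}$ for all $A,V>0$. The supremum is the same over processes without Brownian component.
\end{Thm}

Bounds of order $t$ go back to Millar \cite{MI} for $p\le2$. For $p>2$ they are the new part of Theorem 1 in \cite{LP}, where the constants are left unspecified. The same is true of Kunita's inequality
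\begin{equation}\label{kunita}
\E\sup_{s\le t}|X_s|^p\le C_p\big(tA+(tV)^{p/2}\big),\qquad p\ge2
\end{equation}
(see \cite[Section 4.4]{AP}). Later work treats limits as $t\to0$ \cite{FL,GR}, and rates for general L\'evy and L\'evy-type processes \cite{DS,KU}.

Exact bounds are known for the terminal value. Pinelis \cite{PI} showed, for sums of independent variables, that the optimal bound for $\E|X_1|^p$ is $A+\gamma_pV^{p/2}$ when $2<p\le3$. This formula remains valid precisely up to $p=4$; see \cite{CH} and the work of Ivanisvili quoted there. The inequality of Choi and Klass \cite{CK} implies $\E\sup_{s\le t}|X_s|^p\le2\E|X_t|^p$. Together these results give $2tA+2\gamma_p(tV)^{p/2}$, the best earlier bound for the maximum that we know of. Theorem 1 lowers both constants to their optimal values simultaneously. The constant $b_p$ also appears in the maximal Khintchine problem posed in \cite{GP}.

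\begin{Corollary}
For $2<p\le3$, the smallest constant $C$ such that $\E\sup_{s\le t}|X_s|^p\le C\max(tA,(tV)^{p/2})$ for all $X$ and $t$ is $1+b_p$.
\end{Corollary}

For the maximum, the change of regime takes place at $p=3$ rather than at $p=4$.

\begin{Thm}
Let $p>3$. There are constants $0<c_p\le C_p<\infty$ such that for all $A,V>0$,
\[
c_pR\le\mathcal M_p(A,V)-A-b_pV^{p/2}\le C_pR,\qquad
R=A\min\Big(1,\big(V^{p/2}/A\big)^{1/(p-2)}\Big).
\]
\end{Thm}

So the range of $p$ in Theorem 1 cannot be extended upwards. For $p>3$ no bound $tA+C(tV)^{p/2}$ holds, whatever $C$, whereas a bound $C\,tA+b_p(tV)^{p/2}$ does hold. The latter rests on the fact that small jumps can only lower the moments of the maximum.

\begin{Thm}
For every $p\ge2$ there is $\varepsilon_p>0$ such that, if the jumps of $X$ are bounded by $\varepsilon_p\sqrt{tV}$, then
\[
\E\sup_{s\le t}|X_s|^p\le b_p(tV)^{p/2}.
\]
\end{Thm}

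We do not determine the exact value of $\mathcal M_p$ for $p>3$. Nor do we decide whether the restriction on the jumps in Theorem 3 can be dropped for $p=2$.

The three theorems are proved in Section 2 and illustrated in Section 3. The proofs combine a reflection argument for asymmetric processes with Lindeberg's replacement method and Fourier smoothing. Varying the L\'evy measure, and testing sharpness on a Gaussian part plus rare large jumps, are ideas from the theory of exact Rosenthal bounds (see \cite{PI} and its references). That overshoots give a first order correction to the Brownian maximum is familiar from \cite{SI}.

\section{Proofs}

By scaling we work on $[0,1]$ and write $M=M(X)=\E\sup_{s\le1}|X_s|^p$. In this section
\[
t=1-s,\qquad r=p-2,\qquad q=3-p,\qquad\phi(x)=|x|^p.
\]
Integrals in $s$ run over $[0,1]$, integrals in $\omega$ run over $(0,\infty)$, and $B$ is independent of $X$. Decimal constants are values of explicit expressions, rounded in the safe direction. The functions $\gamma_p$ and $b_p$ are log-convex, with logarithmic derivatives $0.557\ldots$ and $0.590\ldots$ at $p=3$. Hence
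\begin{equation}\label{lc}
\gamma_p\ge\gamma_3e^{-0.56q},\qquad b_p\ge b_3e^{-0.6q}\qquad(2\le p\le3),
\end{equation}
where $\gamma_3=1.5957\ldots$.

Call $X$ {\em simple} if $\sigma=0$ and $\nu$ has finite support. Call it a {\em step process} if moreover $\int y\,d\nu(y)=0$, so that its paths are piecewise constant. Every $X$ is a limit in law of simple processes with $V$ converging and, for $p>2$, with $A$ converging. A simple process is in the same sense a limit of step processes of no smaller variance: replace its drift $d$ by jumps of size $\varepsilon\,\mathrm{sgn}\,d$ at rate $|d|/\varepsilon$. The convergence holds in the Skorokhod space \cite[VII.3.6]{JS}, so upper bounds for $M$ pass to the limit by Fatou's lemma.

Unless otherwise stated, $X$ is now a step process with $V=1$. Let $d\mu(y)=y^2d\nu(y)$, a probability measure. Let $\xi=\zeta Y$, where $Y$ has law $\mu$ and $\zeta$ has density $2(1-z)$ on $[0,1]$, and where $Y,\zeta,X,B$ are independent. The density of $\xi$ at $x>0$ is $2\int(y-x)^+d\nu(y)$. By Taylor's formula,
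\begin{equation}\label{gen}
\int\big(f(x+y)-f(x)\big)d\nu(y)=\tfrac12\E f''(x+\xi)
\end{equation}
whenever $f'$ is locally Lipschitz. In particular $\Psi(\omega)=\frac12\omega^2\hat\xi(\omega)$ with $\hat\xi(\omega)=\E e^{i\omega\xi}$, and
\[
\E|\xi|=\tfrac13\int|y|\,d\mu,\qquad\E\xi^2=\tfrac16\int y^2d\mu,\qquad\tfrac12\E\phi''(\xi)=\int|y|^rd\mu=A.
\]
Set
\[
\oX_s=\sup_{u\le s}X_u,\quad\uX_s=\sup_{u\le s}(-X_u),\quad U_s=X_s+\uX_s,\quad D_s=\oX_s-X_s,\quad h_s=\tfrac12(U_s+D_s).
\]
A jump $y$ moves $(U,D)$ to $((U+y)^+,(D-y)^+)$. By time reversal, $(U_s,D_s)$ has the law of $(\oX_s,\uX_s)$. Hence $M=\E(U_1\vee D_1)^p$, and $m(s):=\E U_s=\E D_s$.

\begin{Lem}
$(a)$ $\E\oX_s^2\le s$ and $m(s)\le\frac12\sqrt{3s}$. This holds for every centered L\'evy process with $V=1$.

\noindent$(b)$ $m'(s)\le1/(2\sqrt s)$ and, for integers $i,j\ge1$,
\[
(\E U_s^iD_s^j)'\le(\E U_s^i)'\,\E D_s^j+\E U_s^i\,(\E D_s^j)'.
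\]
\end{Lem}

\pf $(a)$ By (\ref{gen}), $(\E U_s^2)'=\P(U_s+\xi>0)\le1$, and likewise for $D$. Therefore
\[
4m(s)^2\le\E(\oX_s+D_s)^2=2\E\oX_s^2+2\E D_s^2-\E X_s^2\le3s.
\]
The general case follows by approximation.

$(b)$ The Kac--Spitzer formula gives $m'(s)=\E X_s^+/s\le1/(2\sqrt s)$. A jump changes at most one of $\oX$ and $\uX$. So $(\E\oX_s^i\uX_s^j)'$ is the sum of $\E[Z\uX_s^j]$, where
\[
Z=\int\Big(\big((X_s+y)^+\big)^i-\oX_s^i\Big)^+d\nu(y),\qquad\E Z=(\E\oX_s^i)',
\]
and of the analogous term for $-X$. Adding a positive jump or deleting a negative one raises $X_s$ at least as much as $\oX_s$. By convexity it increases $Z$, and it decreases $\uX_s$. The Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LA} says that two such functionals are nonpositively correlated. \fin

The effect of overshoots is measured by the nonincreasing function
\[
\delta(s)=\P(D_s<\xi)+\P(U_s<-\xi)
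\]
and by its part
\[
\delta_0(s)=\P(D_s<\xi,\ U_s+\xi<\tfrac85)+\P(U_s<-\xi,\ D_s-\xi<\tfrac85).
\]
Put $\ell(y)=\frac8{15}|y|-\frac16y^2$ and $w(s)=\frac{25}{16}e^{-25s/16}$. We have
\begin{equation}\label{wint}
\int w\,t^{-1/2}ds=1.2395\ldots,\quad\int w\,t^{1/2}ds=0.6033\ldots,\quad\int w\,t\,ds=0.4941\ldots.
\end{equation}

\begin{Lem}
If $g\ge0$ is nonincreasing on $[0,1]$, then $\int g\,\delta_0\,ds\ge\int\ell\,d\mu\cdot\int g\,w\,ds$.
\end{Lem}

\pf For $x>0$ let $\tau$ be the exit time of $x+X$ from $(0,\frac85)$, and let $f(z)=z(\frac85-z)$. Stopping the martingale $f(x+X_s)+s$ gives
\[
\tfrac{16}{25}\P(\tau>s)+\int_0^s\P(\tau>u)\,du\ge f(x).
\]
This differential inequality yields $\int_0^s\P(\tau>u)du\ge f(x)\int_0^sw(u)du$. The same holds for $-X$. Averaging over $x=|\xi|$ we get $\int_0^s\delta_0\ge\int\ell\,d\mu\int_0^sw$ for all $s$, which is the claim. \fin

We turn to the reflection argument. The letter $n$ will run over the odd positive integers, with $\epsilon_n=(-1)^{(n-1)/2}$. Let $f_a(x)=\mathrm{sgn}\cos(\pi x/2a)$ and, for $h\ge0$,
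\[
\Theta_h(x)=\frac12\int_0^hpa^{p-1}f_a(x)\,da,\qquad\Omega_h=L_p\phi+\Theta_h.
\]
Since $f_a(x)=1-2\sum_n\epsilon_n\one_{\{|x|>na\}}$ almost everywhere,
\begin{equation}\label{Om}
\Omega_h(x)=\frac{h^p}2+\sum_n\epsilon_n\Big(\frac{|x|^p}{n^p}-h^p\Big)^+,\qquad
\Omega_h'(x)=\phi'(x)\sum_{n<|x|/h}\frac{\epsilon_n}{n^p}.
\end{equation}
Define a measure $N_s^+$ in the variables $z,h\ge0$ by
\[
N_s^+(f)=\E\int\!\int_0^{(y-D_s)^+}f\Big(z,\frac{U_s+y-z}2\Big)dz\,d\nu(y).
\]
Let $N_s^-$ be the same measure for $-X$, and $N_s=N_s^++N_s^-$. The length $(y-D_s)^+$ is the increase of $\oX$ caused by the jump $y$, and $h$ runs from the old to the new value of $h_s$. Hence
\begin{equation}\label{N1}
N_s^+(1)=N_s^-(1)=m'(s),\qquad N_s(\tfrac j2h^{j-1})=(\E h_s^j)'.
\end{equation}
The substitution $x=y-z$ and the formula for the density of $\xi$ give
\begin{equation}\label{N2}
N_s(z)=\tfrac12\delta(s),\qquad N_s(z\one_{\{h<4/5\}})=\tfrac12\delta_0(s).
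\end{equation}

\begin{Lem}
Let $t_0>0$ and $K_t=X_t+B_{t_0}$. Then
\[
M\le2L_p\E|K_1|^p-\sum_\pm\int N_s^\pm\big(\E\Omega_h'(z\pm K_t)\big)\,ds,
\]
where the inner expectation is taken for fixed $z$ and $h$.
\end{Lem}

\pf For $x_1+x_2\ge0$ let $F(x_1,x_2)=\Omega_h(x_1)+\Omega_h(x_2)$ with $h=(x_1+x_2)/2$. Because $f_h(x)+f_h(2h-x)=0$, the terms coming from differentiation in $h$ cancel. Thus $\partial_iF=\Omega_h'(x_i)$ almost everywhere on each line parallel to the $i$-th axis. For $x_1\ge0$ we have $F(x_1,x_1)=x_1^p$, and $\partial_2F\le0$ for $-x_1<x_2<x_1$ by (\ref{Om}). So $F(x_1,x_2)\ge(x_1\vee x_2)^p$.

Let $F_t(x_1,x_2)=\E F(x_1+K_t,x_2-K_t)$. Then $F_1(0,0)=2L_p\E|K_1|^p$, and $F_0\ge(x_1\vee x_2)^p$ by Jensen's inequality. Moreover
\[
\partial_tF_t(x_1,x_2)=\int\big(F_t(x_1+y,x_2-y)-F_t(x_1,x_2)\big)d\nu(y).
\]
Consequently
\[
\frac d{ds}\E F_{1-s}(U_s,D_s)=\E\int\Big(F_t\big((U_s+y)^+,(D_s-y)^+\big)-F_t(U_s+y,D_s-y)\Big)d\nu(y).
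\]
The integrand vanishes for $-U_s\le y\le D_s$. For $y>D_s$ it equals
\[
\int_0^{y-D_s}\partial_2F_t(U_s+y,-z)\,dz=-\int_0^{y-D_s}\E\Omega_h'(z+K_t)\,dz,\qquad h=\frac{U_s+y-z}2,
\]
since $\Omega_h'$ is odd. The case $y<-U_s$ is symmetric. Integrate in $s$. \fin

If $K_t$ is replaced by a Gaussian variable, the boundary term in Lemma 3 has the favourable sign.

\begin{Lem}
Let $G_t$ be centered Gaussian with variance at least $7t/8$. There is $g_p>0$, depending only on $p$, such that
\[
\int N_s\big(\E\Omega_h'(z+G_t)\big)ds\ge g_p\int\ell\,d\mu.
\]
For $p\le3$ we have $g_p\ge1-1.11q$.
\end{Lem}

\pf Let $\tau$ and $\varphi_\tau$ be the variance and the density of $G_t$, and let $R$ be a three-dimensional Bessel process. By (\ref{Om}),
\begin{align*}
\E\Omega_h'(z+G_t)&\ge p(1-3^{-p})\int_h^\infty x^{p-1}\big(\varphi_\tau(x-z)-\varphi_\tau(x+z)\big)dx\\
&=p(1-3^{-p})\,z\,\mathbb E_z[R_\tau^r;R_\tau>h].
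\end{align*}
The last expectation is at least $\mathbb E_0[R_{7t/8}^r;R_{7t/8}>h]$, which decreases in $s$. By (\ref{N2}) and Lemma 2 we may take
\[
g_p=\tfrac p2(1-3^{-p})I_r,\qquad I_r=\int w(s)\,\mathbb E_0[R_{7t/8}^r;R_{7t/8}>\tfrac45]\,ds.
\]
With $u=h^2/2\tau$ we have $\mathbb E_0[R_\tau;R_\tau>h]=\gamma_3\sqrt\tau(1+u)e^{-u}\ge\gamma_3\sqrt\tau(1-0.3u)$. So by (\ref{wint}),
\[
I_1\ge\gamma_3\sqrt{7/8}\int w\,(t^{1/2}-0.11t^{-1/2})ds\ge0.697,\qquad I_2\le\tfrac{21}8\int w\,t\,ds\le1.298.
\]
Let $p\le3$. Log-convexity gives $I_r\ge I_1(I_1/I_2)^q$, and log-concavity gives $\frac p2(1-3^{-p})\ge\frac{13}9(\frac8{13})^q$. Hence $g_p\ge e^{-1.11q}$. \fin

The cost of this replacement will be estimated on the Fourier side. Let $Z$ be a random variable with a nondegenerate Gaussian convolution factor. Insert $f_a(x)=\frac4\pi\sum_n\frac{\epsilon_n}n\cos\frac{n\pi x}{2a}$ into $\E\Theta_h(z+Z)$, differentiate in $z$ and substitute $\omega=n\pi/2a$. The Gaussian factor justifies these operations, and we obtain
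\begin{equation}\label{four}
\E\Theta_h'(z+Z)=-\int W_p(h,\omega)\,\E\sin\omega(z+Z)\,\frac{d\omega}\omega,\qquad
W_p(h,\omega)=p\sum_{n<2h\omega/\pi}\epsilon_n\Big(\frac{n\pi}{2\omega}\Big)^{p-1}.
\end{equation}
The sum alternates, so $|W_p|=p(p-1)\int_Jx^rdx$ for a set $J\subset[0,h]$ that does not depend on $p$. Therefore
\begin{equation}\label{Wh}
|W_p|\le ph^{p-1},\qquad\mbox{and}\qquad|W_p|\le p(p-1)\,|W_2/2|^q\,|W_3/6|^r\quad\mbox{if }p\le3.
\end{equation}
On average the first bound can be halved.

\begin{Lem}
Let $g\ge0$ be nonincreasing, $i\in\{1,2\}$ and $j\in\{2,3\}$. Then
\[
\int|W_j(h,\omega)|\,\omega^ig(\omega)\,d\omega\le C_{ij}\,\tfrac j2h^{j-1}\int\omega^ig(\omega)\,d\omega,
\]
where $C_{22}=2/\sqrt3$ and $C_{ij}=1$ otherwise.
\end{Lem}

\pf With $\rho=2h\omega/\pi$ we have $|W_j|=jh^{j-1}\rho^{1-j}S_j(\rho)$. Here $S_j=0$ on $(0,1)$. For $\rho=2k+u$ with $k\ge1$ and $|u|<1$, we have $S_2=k$ and $S_3\in\{2k^2-1,2k^2\}$. Also $\int_0^{2k}S_3=\sum_{n<2k}n^2=(2k)^3/6-k/3$. It follows that
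\begin{gather*}
\int_0^\rho S_2=k^2+ku\le\frac{\rho^2}4,\qquad
\int_0^\rho xS_2(x)dx=\frac{k\rho^2}2-\frac{k(4k^2-1)}6\le\frac2{\sqrt3}\,\frac{\rho^3}6,\\
\int_0^\rho S_3-\frac{\rho^3}6\le-\frac k3+|u|-ku^2+\frac{|u|^3}6<0.
\end{gather*}
These are the cases $(i,j)=(1,2),(2,2),(2,3)$ for $g=\one_{[0,a]}$, and hence for all $g$. The case $(1,3)$ is the case $(2,3)$ applied to $g(\omega)/\omega$. \fin

\noindent{\bf Proof of Theorem 1 (upper bound).}

\step{1}{removal of large jumps.} Let $X$ be simple with $V=1$, and let $y>0$. For $S_u=\sup_{u\le s\le1}X_s$ we have
\[
\sup|X+y\one_{[u,1]}|^p-\sup|X|^p\le p\int_0^y\big((S_u+z)^+\big)^{p-1}dz.
\]
By Lemma 1$(a)$, $\E S_u^2\le1$ and $\int_0^1\E S_u\,du\le1/\sqrt3$. Put $a(z)=(z^2+2z/\sqrt3+1)^{1/2}$. Jensen's inequality, applied to $X$ and to $-X$, gives for either sign of $y$
\begin{equation}\label{ins}
\int_0^1M(X+y\one_{[u,1]})\,du-M(X)\le p\int_0^{|y|}a(z)^{p-1}dz.
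\end{equation}
Now increase $\nu(\{y\})$ by $\varepsilon$. With probability $\varepsilon+o(\varepsilon)$ this inserts a jump $y$ at a uniform time. It also adds the drift $-\varepsilon ys=-\varepsilon y\int_0^1\one_{[u,1]}(s)du$. By convexity and (\ref{ins}), the drift increases $M$ by at most $p\varepsilon|y|+o(\varepsilon)$. So the upper right derivative of $M$ with respect to $\nu(\{y\})$ is at most $p\int_0^{|y|}a^{p-1}+p|y|$. The derivative of $A+b_pV^{p/2}$ is $|y|^p+\frac p2b_py^2$. We claim that the latter is larger for $|y|\ge2.2$, that is,
\begin{equation}\label{big}
\int_0^y\big(a(z)^{p-1}-z^{p-1}\big)dz+y\le\tfrac12b_py^2\qquad(y\ge2.2).
\end{equation}

The function $(a^{p-1}-z^{p-1})/z$ is the product of the nonincreasing functions $(a^2-z^2)/z$ and $(a^{p-1}-z^{p-1})/(a^2-z^2)$. So it suffices to take $y=2.2$. The integral divided by $p-1$ equals $\int_0^{2.2}\int_z^{a(z)}u^rdu\,dz$. This is convex in $p$, at most $1.74$ for $p=2$, and at most $2.5$ for $p=3$. The left side of (\ref{big}) is therefore at most
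\[
(2-q)(2.5-0.76q)+2.2\le7.48(1-0.6q+0.144q^2)\le7.48e^{-0.6q}\le2.42\,b_p.
\]
Here we used $0.28-0.468q+0.317q^2>0$ and (\ref{lc}).

By scaling, lowering the mass of an atom $y$ with $|y|\ge2.2\sqrt V$ does not decrease $M-A-b_pV^{p/2}$. Since $V$ decreases meanwhile, the atom can be removed entirely. After finitely many removals we reach $X=0$ or a process with jumps bounded by $2.2\sqrt V$. It thus remains to treat a step process with $V=1$ and jumps bounded by $2.2$. We suppose that
\begin{equation}\label{contra}
M>A+b_p
\end{equation}
and derive a contradiction.

\step{2}{a counterexample is close to Brownian motion.} Put
\[
\kappa=\int_{\{|y|\le2/3\}}|y|\,d\mu,\qquad\alpha=\mu(|y|>\tfrac23),\qquad\lambda=\kappa+\tfrac23\alpha=\int|y|\wedge\tfrac23\,d\mu.
\]
Let $a_t(x)=\frac12\E\phi''(x+B_t)$. It increases on $\R_+$, and $a_t(0)=\frac p2\gamma_pt^{r/2}$. Applying (\ref{gen}) to $x\mapsto\E|x^++B_t|^p$ gives
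\begin{equation}\label{lind}
\E U_1^p-\gamma_p=\int\E\big[a_t(U_s+\xi)\one_{\{U_s+\xi>0\}}-a_t(U_s)\big]ds.
\end{equation}
We have $a_t'(x)=\frac12p(p-1)r\,t^{(r-1)/2}J_r(x/\sqrt t)$, where
\[
J_r(x)=\int_0^\infty u^{r-1}\big(\varphi_1(u-x)-\varphi_1(u+x)\big)du.
\]
For $x\ge0$, $J_1\le1$ and $J_0(x)=\int_0^xe^{(u^2-x^2)/2}du\le1$. So $J_r\le1$ by H\"older's inequality, and $\int\sup a_t'\,ds\le pr$. For $\xi<0$ the bracket in (\ref{lind}) is at most $-a_t(0)\one_{\{U_s<-\xi\}}$. Adding the corresponding bound for $D$, we get
\[
M\le\E U_1^p+\E D_1^p\le2\gamma_p+\frac{pr}3\int|y|\,d\mu-\frac p2\gamma_p\int t^{r/2}\delta\,ds.
\]
For $0\le y\le2.2$ we have $y^r-\frac{pr}3y\ge q\,(y\wedge1)$. This is clear for $y\le1$. For $y\ge1$ the left side is concave in $r$, as $\log^2y<\frac23$, and there is equality at $r=0$ and $r=1$. So (\ref{contra}) implies
\begin{equation}\label{apr0}
q\lambda+\frac p2\gamma_p\int t^{r/2}\delta\,ds\le2\gamma_p-b_p.
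\end{equation}

The right side equals $\E(\overline B_1\wedge\underline B_1)^p$. It is convex in $p$, hence at most $0.0992+0.069q$. On the left we use Lemma 2 with $g=t^{1/2}$, the bound $\ell(y)\ge\frac{19}{45}(|y|\wedge\frac23)$, and $\frac p2\gamma_p\ge2.393(1-0.9q)$ from (\ref{lc}). This shows that the left side is at least $(0.609+0.45q)\lambda$. Moreover $\frac p2\int t^{r/2}\delta\,ds\ge\int\delta\,ds$ by Chebyshev's integral inequality. We conclude that
\begin{equation}\label{apr}
\lambda\le\tfrac16,\qquad\alpha\le\tfrac14,\qquad\int\delta\,ds\le2(1-L_p)\le2\cdot3^{-p}.
\end{equation}
In particular $\kappa>0$. Set $\kappa'=\kappa/(1-\alpha)$ and $\alpha'=\alpha/(1-\alpha)$. Then $\lambda\le\frac16$ gives
\begin{equation}\label{prime}
\kappa'+\tfrac12\alpha'\le\lambda.
\end{equation}
By (\ref{gen}), $(\E U_s^3+\E D_s^3)'\le6m+3\E|\xi|$, and $3\E|\xi|\le3.3\lambda\le0.55$. Lemma 1 now yields $4(\E h_s^2)'\le2+4mm'$ and $8(\E h_s^3)'\le12m+6sm'+0.55$. Therefore
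\begin{equation}\label{H}
(\E h_s^2)'\le H_2:=0.934,\qquad(\E h_s^3)'\le H_3(s):=1.675\sqrt s+0.07.
\end{equation}

\step{3}{Gaussian comparison.} Choose
\[
t_0=\kappa'/16,\qquad v=1-\alpha/2\ge7/8,\qquad G_t=B_{vt+t_0},
\]
and let $\varrho_t(\omega)=|\E e^{i\omega K_t}-\E e^{i\omega G_t}|$. We split
\begin{align*}
\E\Omega_h'(z\pm K_t)={}&\E\Omega_h'(z+G_t)\pm L_p\E\phi'(K_t)+\big[\E\Theta_h'(z\pm K_t)-\E\Theta_h'(z+G_t)\big]\\
&+L_p\int_0^z\big[\E\phi''(u\pm K_t)-\E\phi''(u+G_t)\big]du.
\end{align*}
The second term drops out of Lemma 3, because $N_s^+(1)=N_s^-(1)$. For the last term we use
\begin{equation}\label{rep}
|u|^p=k_p\int\big(\cos\omega u-1+\tfrac12\omega^2u^2\big)\frac{d\omega}{\omega^{1+p}},\qquad
k_p=\tfrac2\pi\Gamma(p+1)\sin\tfrac{\pi r}2\le\tfrac4\pi3^r.
\end{equation}
Lemmas 3 and 4, together with (\ref{N2}) and (\ref{four}), give
\begin{equation}\label{master}
M\le2L_p\E|K_1|^p-g_p\int\ell\,d\mu+T_p+T',
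\end{equation}
where
\[
T_j=\int N_s\Big(\int|W_j(h,\omega)|\varrho_t(\omega)\frac{d\omega}\omega\Big)ds,\qquad
T'=\frac{k_p}2\int\delta(s)\int\varrho_t(\omega)\frac{d\omega}{\omega^{1+r}}\,ds.
\]

To bound $\varrho_t$, let $\hat\zeta(u)=\E e^{iu\zeta}$. Then $|\hat\zeta(u)-1|\le|u|/3$ and
\[
\Re\hat\zeta(u)=2(1-\cos u)/u^2\ge(1-|u|/5)^+,
\]
by the classical inequality $\cos u\le1-u^2/2+|u|^3/10$. The distance between two independent copies of $\zeta$ has density $\frac43(1-z)^2(2+z)$. Hence
\[
|\hat\zeta(u)-\tfrac12|^2=\tfrac14+\tfrac23\int_0^1(1-3z+2z^3)\cos uz\,dz\le\tfrac14+(\sqrt3-\tfrac32)<0.7^2.
\]
For the rest of this proof write $x=\kappa'\omega/5$. Since $\hat\xi(\omega)=\int\hat\zeta(\omega y)d\mu(y)$, we get
\begin{gather}
|\hat\xi(\omega)-v|\le\Lambda(\omega):=\kappa\omega/3+0.7\alpha,\nonumber\\
\Re\hat\xi(\omega)\ge(1-\alpha)(1-x),\qquad\Re\hat\xi(\omega)\ge1-\max(1/4,\omega/30).\label{re}
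\end{gather}
Let $v_\theta=(1-\theta)v+\theta(1-\alpha)(1-x)\le v$. Interpolating between the two exponents gives
\begin{equation}\label{duh}
\varrho_t(\omega)\le\bar\varrho_t(\omega):=\frac{t\omega^2}2\Lambda(\omega)\,e^{-t_0\omega^2/2}\int_0^1e^{-tv_\theta\omega^2/2}d\theta.
\end{equation}
Here $t_0\omega^2/2=25x^2/(32\kappa')\ge75x^2/16$. The maximum of $e^{-75x^2/16}/(1-x)$ on $[0,0.98]$ is attained at $x=0.121\ldots$ and is less than $1.063$. Thus
\begin{equation}\label{F}
e^{-t_0\omega^2/2}\int_0^1\frac{d\theta}{v_\theta^2}=\frac{e^{-t_0\omega^2/2}}{v(1-\alpha)(1-x)}\le\frac{1.063}{v(1-\alpha)}\qquad(x\le0.98).
\end{equation}
For higher frequencies we use $\varrho_t\le2e^{-t_0\omega^2/2}$. With $u=0.75/\kappa'\ge4.5$ this gives
\begin{equation}\label{tail}
\int_{\{x>0.98\}}\varrho_t(\omega)\frac{d\omega}\omega\le\frac{e^{-u}}u\le0.015\kappa'.
\end{equation}

\step{4}{the term $T_p$.} We first bound $T_3$, using (\ref{N1}), (\ref{H}) and
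\begin{equation}\label{H3}
\int H_3\,t^{-1/2}ds\le2.772,\qquad\int H_3\,ds\le1.187,\qquad\sup H_3\le1.745.
\end{equation}
There are three frequency ranges.

On $\{x\le2/3\}$ the function $v_\theta\omega^2$ increases in $\omega$, so Lemma 5 applies to $\bar\varrho_t/\omega$. This range contributes at most $\int_{\{x\le2/3\}}\int H_3\bar\varrho_t\,ds\,d\omega/\omega$. As $H_3$ decreases in $t$, rescaling $t$ shows that
\[
\int H_3\,te^{-tv_\theta\omega^2/2}ds\le\frac{v^2}{v_\theta^2}\int H_3\,te^{-tv\omega^2/2}ds.
\]
Apply (\ref{F}) and then integrate over all $\omega$. The contribution is at most
\[
1.063\Big(\frac{\kappa'}6\sqrt{\frac\pi{2v}}\cdot2.772+0.35\alpha'\cdot1.187\Big)\le0.616\kappa'+0.471\alpha',
\]
since $\kappa'v^{-1/2}\le\kappa'(1+0.28\alpha)\le\kappa'+0.047\alpha'$.

On $\{2/3<x\le0.98\}$ we have $\omega\ge20$, and we use $|W_3|\le3h^2$. By (\ref{F}),
\begin{equation}\label{mid}
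\int_0^\infty\bar\varrho_t(\omega)\,dt\le2.43\,(\kappa'\omega/3+0.7\alpha')\,\omega^{-2}\qquad(x\le0.98).
\end{equation}
So this range contributes at most
\[
2\cdot1.745\cdot2.43\Big(\frac{\kappa'^2}3\Big(0.3-\frac1{4.9}\Big)+\frac{0.35\alpha'}{400}\Big)\le0.046\kappa'+0.008\alpha'.
\]

By (\ref{tail}), the range $\{x>0.98\}$ contributes at most $2\cdot1.187\cdot0.015\kappa'\le0.036\kappa'$.

Altogether $T_3\le T^*:=0.698\kappa'+0.479\alpha'$. For $T_2$ the three numbers in (\ref{H3}) are replaced by $2C_{22}H_2$, $H_2$ and $H_2$, so $T_2\le T^*/1.27$. By (\ref{Wh}) and H\"older's inequality,
\begin{equation}\label{Tp}
T_p\le\Big(1-\frac q3\Big)\Big(1-\frac q2\Big)\Big(\frac3{1.27}\Big)^qT^*\le e^{0.027q-0.18q^2}T^*\le0.70\kappa'+0.48\alpha'.
\end{equation}

\step{5}{the term $T'$.} By (\ref{apr}) and (\ref{rep}),
\[
T'\le\frac4{9\pi}\int\tilde\delta(s)\int\varrho_t(\omega)\frac{d\omega}{\omega^{1+r}}\,ds,
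\]
where $\tilde\delta=3^p\delta/2$ is nonincreasing and $\int\tilde\delta\le1$. By Chebyshev's integral inequality, $\int\tilde\delta(s)f(t)ds\le\int_0^1f$ for every nonincreasing $f\ge0$.

For $\omega\le7.5$, (\ref{re}) gives $\varrho_t\le\frac12t\omega^2\Lambda(\omega)e^{-3t\omega^2/8}$. The integral of this bound against $\omega^{-1-r}d\omega$ is convex in $r$. It is at most $0.322\kappa t^{-1/2}+0.467\alpha$ for $r=0$, and at most $0.223\kappa+0.507\alpha$ for $r=1$. So this range contributes at most $0.644\kappa+0.507\alpha$ to the double integral.

For $\omega>7.5$ we drop the factor $\omega^{-r}$. The least nonincreasing majorant of $ue^{-u}$ on $\R_+$ has integral $3/e$. Hence, for $x\le0.98$, $\int\tilde\delta\bar\varrho_t\,ds$ is at most $3/e$ times the bound (\ref{mid}). Integration against $d\omega/\omega$ over $\omega>7.5$ gives at most $0.120\kappa'+0.017\alpha'$. Adding (\ref{tail}), we find
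\begin{equation}\label{Tq}
T'\le\frac4{9\pi}(0.779\kappa'+0.524\alpha')\le0.111\kappa'+0.075\alpha'.
\end{equation}

\step{6}{the terminal moment.} Let $\eta(\omega)=\omega^2/2-\Re\Psi(\omega)\ge0$. By (\ref{rep}), $k_p\int\eta\,\omega^{-1-p}d\omega=A$ and
\[
\E|K_1|^p-\gamma_p(1+t_0)^{p/2}\le k_p\int\big(e^{-\Re\Psi}-e^{-\omega^2/2}\big)\frac{d\omega}{\omega^{1+p}}.
\]
For $\omega>7.5$ the difference of exponentials is at most $\eta/400$. Indeed, $\Re\Psi\ge14$ on $[7.5,29]$ by (\ref{re}), and for $\omega>29$ convexity bounds the difference by $2\eta/\omega^2$. For $\omega\le7.5$ the difference is at most $\frac12\eta\,(e^{-\omega^2/2}+e^{-3\omega^2/8})$. Moreover,
\[
\eta(\omega)\le\frac{\omega^4}{24}\int y^2\Big(1-\frac{\omega^2y^2}{30}+\frac{\omega^4y^4}{1680}\Big)d\mu(y).
\]
Let $\tau\in\{1,\frac34\}$. The measure $k_p\omega^{3-p}e^{-\tau\omega^2/2}d\omega$ has mass $pr\gamma_p\tau^{p/2-2}$. After normalization, $\tau\omega^2$ is chi-squared with $d=4-p\in[1,2)$ degrees of freedom. So for $|y|\le2.2$ the last bracket has mean
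\[
1-\frac{y^2}{30}\,\frac d\tau\Big(1-\frac{(d+2)y^2}{56\tau}\Big)\le1-\frac{y^2}{41}.
\]
Also $b_p((1+t_0)^{p/2}-1)\le0.291\kappa'$, as $t_0\le1/96$. We arrive at
\begin{equation}\label{term}
2L_p\E|K_1|^p\le b_p+0.291\kappa'+\frac A{200}+Q_p\int\Big(y^2-\frac{y^4}{41}\Big)d\mu,
\end{equation}
where $Q_p=\frac{pr}{24}\cdot\frac12b_p\big(1+(\frac43)^{2-p/2}\big)$. The factor after $\frac{pr}{24}$ is convex in $p$, hence at most $2.138+1.194r$. This gives $Q_p\le0.179r+0.239r^2$.

\step{7}{conclusion.} Combining (\ref{master}), (\ref{Tp}), (\ref{Tq}), (\ref{term}) and (\ref{prime}), we obtain
\begin{equation}\label{last}
M-A-b_p\le1.102\kappa'+0.555\alpha'-\int P(|y|)\,d\mu\le1.11\lambda-\int P(|y|)\,d\mu,
\end{equation}
where
\[
P(y)=0.995\,y^r-Q_p(y^2-y^4/41)+g_p\ell(y).
\]
This function is concave on $[0,2.2]$ and $P(0)=0$. Since $(2/3)^r\ge\frac23(1+0.4q)$,
\[
P(2/3)\ge0.6633(1+0.4q)-0.184(1-q)+0.281(1-1.11q)\ge0.76.
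\]
Next,
\[
P(2.2)\ge0.995\cdot2.2^r-4.269(0.179r+0.239r^2)+0.366(1-1.11q).
\]
The right side is concave in $r\in[0,1]$. It exceeds $0.95$ at $r=0$ and $0.77$ at $r=1$. It follows that $P(y)\ge1.14\,(y\wedge\frac23)$ on $[0,2.2]$. Now (\ref{last}) gives $M-A-b_p\le-0.03\lambda$, which contradicts (\ref{contra}). \fin

\noindent{\bf Proof of Theorem 3.} If the theorem fails, there is a sequence of step processes with $V=1$, $M>b_p$ and jumps bounded by $\varepsilon\to0$. All limits are taken along this sequence. The processes converge in law to $B$, and by (\ref{kunita}) all moments of their suprema stay bounded. Let $\kappa=\int|y|d\mu\le\varepsilon$. We may assume that $\kappa^{-1}\int y\,d\mu\to\vartheta$. Take $t_0=\kappa^{3/2}$ and $G_t=B_{t+t_0}$, and put $\Delta_t(\omega)=\E e^{i\omega K_t}-\E e^{i\omega G_t}$.

We have $|\hat\xi(\omega)-1|\le\kappa\omega/3$ and $\hat\xi(\omega)=1+i\omega\vartheta\kappa/3+o(\kappa)$. Hence, uniformly in $t\in[0,1]$,
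\begin{gather*}
|\Delta_t(\omega)|\le\kappa t\omega^3e^{-t\omega^2/3}\quad(\omega\le1/\kappa),\qquad
\int_{1/\kappa}^\infty|\Delta_t(\omega)|\frac{d\omega}\omega=o(\kappa),\\
\kappa^{-1}\Delta_t(\omega)\to\tfrac16\vartheta t(i\omega)^3e^{-t\omega^2/2}.
\end{gather*}
Replacing $K_t$ by $-K_t$ changes the sign of this limit. These facts control $\Theta_h'$ through (\ref{four}) and (\ref{Wh}).

To treat $\phi$, use a smooth even cutoff to write $\phi=\phi_0+\phi_1$. Here $\phi_0$ has compact support and Fourier transform $O((1+|\omega|)^{-3})$, so the same facts control $\phi_0$ and $\phi_0'$. The function $\phi_1$ is smooth with polynomially bounded derivatives. For any such function $f$, (\ref{gen}) gives, with $Y_u=X_u+B_{t-u+t_0}$,
\[
\E f(K_t)-\E f(G_t)=\frac12\int_0^t\E\big[f''(Y_u+\xi)-f''(Y_u)\big]du=\frac{\kappa\vartheta t}6\E f'''(B_t)+o(\kappa).
\]
This is uniform in $t$, and remains true if $f$ is translated on the left by at most $\varepsilon$.

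As $\phi$ is even, we deduce first that $2L_p\E|K_1|^p=b_p+o(\kappa)$. Secondly, for $0\le z\le\varepsilon$,
\begin{equation}\label{edge}
\kappa^{-1}\big[\E\Omega_h'(z\pm K_t)-\E\Omega_h'(z+G_t)\big]\to\pm\chi(t,h)
\end{equation}
locally uniformly in $(t,h)\in(0,1]\times\R_+$, for some continuous function $\chi$. The left side is bounded by $C(1+h^{p-1})t^{-1/2}$.

The measures $N_s^\pm$ are carried by $\{z\le\varepsilon\}$. By (\ref{N1}), (\ref{gen}) and Lemma 1, $N_s(h^j)\le C_js^{-1/2}$ for every integer $j\ge0$. So when (\ref{edge}) is integrated against $N_s^\pm\,ds$, small $t$ and large $h$ contribute uniformly little. For continuous $f$ with compact support,
\[
\int N_s^+\big(f(t,h)\big)ds=\E\int f(1-s,h_s)\,d\oX_s+o(1),
\]
and this converges to the same expression for $B$. By the symmetry of $B$, the limit for $N^-$ is the same. The two signs in (\ref{edge}) therefore cancel, and Lemmas 3 and 4 give
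\[
M\le b_p-g_p\int\ell\,d\mu+o(\kappa)=b_p-\tfrac8{15}g_p\kappa+o(\kappa).
\]
This contradicts $M>b_p$. \fin

\noindent{\bf Proof of Theorem 2 (upper bound).} Below, $C$ depends only on $p$. Let $X$ be simple and let $y$ be an atom of largest modulus. If $|y|>\varepsilon_p\sqrt V$, then $M\le C|y|^p$ by (\ref{kunita}). As in Step 1, the upper right derivative of $M$ with respect to $\nu(\{y\})$ is then at most
\[
\E(\sup|X|+|y|)^p+p|y|\,\E\sup|X|^{p-1}\le C|y|^p.
\]
Remove such atoms one at a time and then apply Theorem 3. This gives $M\le b_pV^{p/2}+CA$, which is the required bound when $A\le V^{p/2}$.

Next let $X$ be a step process with $V=1$. Formula (\ref{lind}) holds for all $p>2$. For $r>1$ and $x,u\ge0$,
\[
a_t(x+u)\le\tfrac12\phi''(u)+C\big(u^{r-1}(1+x)+(1+x)^r\big).
\]
By (\ref{kunita}), $\E U_s^r\le1+\E U_s^{p-1}\le C(1+\int|y|^{r-1}d\mu)$, and likewise for $D$. Positive values of $\xi$ contribute only to $\E U_1^p$, and negative values only to $\E D_1^p$. Hence
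\[
M\le\E U_1^p+\E D_1^p\le A+C\Big(1+\int|y|^{r-1}d\mu\Big)\le A+C\big(1+A^{(r-1)/r}\big).
\]
After rescaling, this is the required bound when $A\ge V^{p/2}$. \fin

\noindent{\bf Proof of Theorems 1 and 2 (lower bounds).} Let $V=1$ and let $\Pi$ be a standard Poisson process independent of $B$. For $y\ge1$ with $Ay^{2-p}\le\frac12$, consider
\begin{equation}\label{ext}
X_s=\sigma B_s+y(\Pi_{\theta s}-\theta s),\qquad\theta=Ay^{-p},\qquad\sigma^2=1-Ay^{2-p}.
\end{equation}
Its parameters are $A$ and $1$. Given that there is no jump in $[0,1]$, the mean of $\sup|X|^p$ is at least $b_p\sigma^p$, by convexity and the symmetry of $B$. Given a single jump at time $u$, we have $\sup|X|\ge y(1-\theta)+\sigma\sup_{[u,1]}B$. Let $c=\int_0^1\E\sup_{[u,1]}B\,du=\frac23\sqrt{2/\pi}$. By Jensen's inequality,
\[
M\ge e^{-\theta}\Big(b_p\sigma^p+A\Big(1-\theta+\frac{c\sigma}y\Big)^p\Big)\ge A+b_p+\frac Ay\Big(pc\sigma-C(y^{3-p}+\theta y)\Big).
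\]
Letting $y\to\infty$ gives $\mathcal M_p(A,1)\ge A+b_p$ for every $p>2$. The Brownian part may be approximated by small jumps, so Theorem 1 is proved.

For $p>3$ take $y=K\max(1,A^{1/(p-2)})$. Then $y^{3-p}+\theta y\le K^{3-p}+K^{1-p}$. If $K=K(p)$ is large, the last bracket is at least $pc/2$. This gives the lower bound in Theorem 2. \fin

\section{Examples}

For every fixed process with $\nu\neq0$, the ratio of the two sides of (\ref{main}) tends to $1$ at both ends of the time scale. As $t\to0$ this follows from $\E|X_t|^p\sim tA$ (see \cite{FL}). As $t\to\infty$ it follows from the functional central limit theorem and Fatou's lemma. The next three processes are among those for which \cite{LP} gives the rate $O(t)$. We take $2<p\le3$ and any $t\ge0$.

\medskip\noindent$\bullet$ {\em The Gamma process} $Z$ has L\'evy density $x^{-1}e^{-x}$ on $(0,\infty)$. Here $A=\Gamma(p)$ and $V=1$, so
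\[
\E\sup_{s\le t}|Z_s-s|^p\le\Gamma(p)\,t+b_p\,t^{p/2}.
\]

\noindent$\bullet$ {\em A tempered stable process} $Z$ with L\'evy density $cx^{-1-a}e^{-\theta x}$ on $(0,\infty)$, where $0<a<2$, satisfies
\[
\E\sup_{s\le t}|Z_s-s\E Z_1|^p\le c\,\Gamma(p-a)\theta^{a-p}\,t+b_p\big(c\,\Gamma(2-a)\theta^{a-2}\,t\big)^{p/2}.
\]

\noindent$\bullet$ {\em The symmetric normal inverse Gaussian process} has L\'evy density $\frac{\delta a}{\pi|x|}K_1(a|x|)$, where $a,\delta>0$ and $K_1$ now denotes the modified Bessel function. Its variance is $V=\delta/a$, and $\int|x|^3d\nu=4\delta/(\pi a^2)$. Since $b_3=\pi^{5/2}/\sqrt{32}$,
\[
\E\sup_{s\le t}|X_s|^3\le\frac{4\delta t}{\pi a^2}+\frac{\pi^{5/2}}{\sqrt{32}}\Big(\frac{\delta t}a\Big)^{3/2}.
\]

\end{document}
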